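\documentclass{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bu}{\mathbf{u}}

\begin{document}

\title{A de Rham theorem for zonotopal algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that integration identifies the inverse system of the central superspace zonotopal algebra with the cellular cochain complex of the bounded complex of a simple hyperplane arrangement, and that this inverse system represents every cochain in the least possible degree. As a result, the whole Tutte polynomial is a Hilbert series of the bounded complex. This is a graded form of Zaslavsky's face count, and it extends the interpolation theorems of Chung--Yao and Dyn--Ron from functions to differential forms. The main step is a factorization of the period determinant in every degree. We also obtain an explicit basis for the inverse system, an elementary proof of the Hilbert series formula conjectured by Rhoades, Tewari, and Wilson and proved by Crowley and Larson, and generators for the superspace power ideals of Crowley and Larson.
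\end{abstract}

\maketitle

\section{Introduction}

Let $x_1, \dotsc, x_n$ be nonzero linear forms which span the dual of an $r$-dimensional complex vector space $L$, and let $M$ be their matroid on $E = \{1, \dotsc, n\}$. Each $c \in \C^E$ defines an affine arrangement, whose hyperplanes $H_e$ are the zero loci of the functions $\ell_e = x_e - c_e$. For each circuit $C$ of $M$, fix a nontrivial relation $\sum_{e \in C} \lambda_e x_e = 0$, and set $\delta_C(c) = \sum_{e \in C} \lambda_e c_e$. The hyperplanes indexed by $C$ have a common point exactly when $\delta_C(c) = 0$. We call $c$ \emph{generic} if no $\delta_C(c)$ vanishes, i.e., if the affine arrangement is simple.

Suppose that $L$, the $x_e$, and $c$ are defined over $\mathbb{R}$. The bounded faces of the real arrangement form a polyhedral complex $\Delta_c$, the \emph{bounded complex}. Let $T_M$ be the Tutte polynomial, and set
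$$h_M(q,t) = (1+t)^r q^{n-r}\, T_M\Big(\frac{1}{1+t}, \frac{1}{q}\Big).$$
For generic $c$, Zaslavsky's theorem \cite{Zas} implies that the coefficient of $t^j$ in $h_M(1,t)$ counts the $j$-dimensional faces of $\Delta_c$. Our first result gives a meaning to the variable $q$.

Let $\Psi_{L^*} = \Sym L^* \otimes \wedge^\bullet L^*$ be the space of polynomial differential forms on $L$. The \emph{degree} of a form will always mean the largest degree of its coefficients. Integration over faces maps $\Psi_{L^*}$ to the cellular cochain complex $C^\bullet(\Delta_c)$ with complex coefficients. Let $F_i C^j(\Delta_c)$ be the image of the $j$-forms of degree at most $i$.

\begin{theorem}\label{thm:tutte}
If the arrangement is real and $c$ is generic, then
$$\sum_{i,j} \dim \big(F_i C^j(\Delta_c)/F_{i-1} C^j(\Delta_c)\big)\, q^i t^j = h_M(q,t).$$
\end{theorem}

So the ranks of the matrices of moments of the bounded faces depend only on $M$, and together with $n$ and $r$ they determine $T_M$.

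The polynomial $h_M$ has already appeared in the theory of zonotopal algebras. For $v \in L$, let $\rho(v)$ be the number of $e$ with $x_e(v) \neq 0$. The central zonotopal algebra is the quotient of $\Sym L$ by the powers $v^{\rho(v)}$, $v \ne 0$; see \cite{AP, HR}. Rhoades, Tewari, and Wilson \cite{RTW} considered the quotient $\mathcal{Z}_{L,-1}$ of the superspace ring $\Psi_L = \Sym L \otimes \wedge^\bullet L$ by these powers and their differentials, and they conjectured that its Hilbert series is $h_M$. Crowley and Larson \cite[Corollary 1.7]{CL} proved this by establishing a vanishing theorem for twisted logarithmic forms on the augmented wonderful variety.

Write $D_v$ for the derivative along $v$ and $\iota_v$ for contraction with $v$. The inverse system of $\mathcal{Z}_{L,-1}$ is the bigraded space
\begin{equation}\label{eq:defC}
\cC_L = \{\omega \in \Psi_{L^*} : D_v^{\rho(v)} \omega = 0 \text{ and } D_v^{\rho(v)-1} \iota_v \omega = 0 \text{ for all } v \in L \setminus \{0\}\}.
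\end{equation}
It does not depend on $c$, and it is a subcomplex of the de Rham complex. Theorem~\ref{thm:tutte} is a consequence of the following de Rham theorem, which is our main result.

\begin{theorem}\label{thm:derham}
For a real arrangement and any real $c$, integration is a surjective map of complexes $\cC_L \to C^\bullet(\Delta_c)$. It is an isomorphism if and only if $c$ is generic. Moreover, every polynomial form has the same integrals over the bounded faces as some element of $\cC_L$ whose degree is no larger.
\end{theorem}

Several cases of Theorem~\ref{thm:derham} are classical. For the facets of a simplex, $\cC_L$ is the complex of Whitney forms \cite{Whi}. For $0$-forms, the theorem concerns interpolation at the vertices of an arrangement. This is due to Chung and Yao \cite{CY} when $M$ is uniform and to Dyn and Ron \cite{DR} in general, and it is one of the results from which zonotopal algebra grew \cite{HR}. For $r$-forms and generic $c$, the bijectivity is closely related to the nonvanishing of Varchenko's hypergeometric determinant \cite{Var, DT} when all exponents equal $1$. Theorem~\ref{thm:derham} joins these two ends, and it adds control of the degree. It also explains why $\mathcal{Z}_{L,-1}$ interpolates between the central and the internal zonotopal algebra, as shown in \cite{CL}: the two algebras correspond to the vertices and to the chambers of one cell complex.

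\medskip

The proof starts with an explicit basis for $\cC_L$. Let $\bu_e$ be the standard basis of $\C^E$. For $J \subseteq E$, let $\bu_J \in \wedge^{\bullet} \C^E$ and $dx_J$ denote the wedge products of the $\bu_e$ and of the $dx_e$, for $e \in J$, in increasing order. Let $\partial_e$ be the contraction on $\wedge^\bullet \C^E$ dual to $\bu_e$, and set $\partial = \sum_e \partial_e$. For a minor $N$ of $M$, let $Z(N)$ be the space of sums $z = \sum_J z_J \bu_J$ over the bases $J$ of $N$ such that $\partial z = 0$. This is the top reduced homology of the independence complex of $N$. For an independent set $I$ and $z \in Z(M/I)$, set
$$\omega_{I,z} = \sum_{J} z_J \Big(\prod_{e \notin I \cup J} \ell_e\Big)\, dx_J.$$

\begin{theorem}\label{thm:basis}
Let $c \in \C^E$ be generic. As $I$ runs over the independent sets of size $r-j$ and $z$ runs over a basis of $Z(M/I)$, the forms $\omega_{I,z}$ are a basis for the $j$-forms in $\cC_L$. The bigraded Hilbert series of $\cC_L$ is $h_M$.
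\end{theorem}

The second sentence is the theorem of Crowley and Larson mentioned above. Our proof of it is short and uses no sheaf cohomology. When $j = r$ we obtain a basis for the inverse system of the internal zonotopal algebra. The spanning set proposed for that space in \cite{HR} does not span it \cite{APc}, and a different basis was found in \cite{Gil}. The logarithmic forms $\omega_{\emptyset, z}/\prod_e \ell_e$ are not new: they occur in the work of Yuzvinsky \cite{Yuz}, and more recently as canonical forms of bounded chambers \cite{EL, Pfi, CP}.

\medskip

The assertion about degrees in Theorem~\ref{thm:derham} lies deeper. To prove it, we let $c$ vary. In Section~\ref{sec:periods} we define a chain complex $K_\bullet(M)$, which depends only on $M$, together with a \emph{period} $\langle \omega, \kappa \rangle_c$ for each $j$-form $\omega$ and each $\kappa \in K_j(M)$. Periods are polynomials in $c$. They make sense for complex arrangements, and for real generic $c$ they recover the integrals over bounded faces. Define integers $m_j(C)$ by
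$$\sum_j m_j(C)\, t^j = \rk(C)\, (1+t)^{\rk(C)}\, h_{M/C}(1,t).$$

\begin{theorem}\label{thm:det}
Fix bases for the $j$-forms in $\cC_L$ and for $K_j(M)$, both independent of $c$. The determinant of the matrix of periods is a nonzero constant times $\prod_C \delta_C^{m_j(C)}$, where $C$ runs over the circuits of $M$. Furthermore, there are projections $\Pi_c \colon \Psi_{L^*} \to \cC_L$, depending polynomially on $c \in \C^E$, which preserve all periods, commute with $d$, and do not increase degree.
\end{theorem}

In particular, interpolation of forms has a limit at every degenerate arrangement. At $c = 0$ this gives a canonical complement to $\cC_L$, and hence a superspace version of the Dahmen--Micchelli space. See Corollary~\ref{cor:DM}.

\medskip

We also answer a question from \cite{CL}. Let $W_L$ be the augmented wonderful variety, with boundary divisors $D_F$ indexed by the proper flats $F$ and with log cotangent bundle $\Omega_L$. Let $L_F \subseteq L$ be the common kernel of the $x_e$ for $e \in F$. Crowley and Larson show that the sections of $\wedge^\bullet \Omega_L$, twisted by any line bundle, form the inverse system of an ideal in $\Psi_L$. In \cite[Section 5.1]{CL} they ask for a description of this ideal for the line bundles of the $k$th zonotopal algebras, $k \geq 1$. We describe it for all line bundles. Let $\mathfrak{m}_F \subseteq \Psi_L$ be the ideal generated by $v$ and $dv$ for $v \in L_F$. Nonpositive powers of an ideal are understood to be the unit ideal.

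\begin{theorem}\label{thm:generators}
For any integers $a_F$, the space $\bigoplus_j H^0(W_L, \mathcal{O}(\sum_F a_F D_F) \otimes \wedge^j \Omega_L)$ is the inverse system of the ideal $\sum_F \mathfrak{m}_F^{a_F+1}$.
\end{theorem}

For the line bundles in their question, Corollary~\ref{cor:span} gives a spanning set for the inverse system as well.

Our results have two limitations. All of them require a realization of $M$. Also, our bases do not consist of monomials, so they make no progress on the best-known open problem about these Hilbert series, Stanley's conjecture that $h_M(q,0)$ is given by a pure $O$-sequence.

\section{Periods of hyperplane arrangements}\label{sec:periods}

From now on we allow some $x_e$ to be zero, except when discussing the bounded complex. A loop $e$ is a circuit, so a generic $c$ has $c_e \ne 0$. For an independent set $I$, let $X_I$ be the affine subspace where $\ell_e = 0$ for all $e \in I$. It has dimension $r - |I|$ for every $c$. The restrictions to $X_I$ of the remaining $\ell_e$ form an affine arrangement with matroid $M/I$, which is simple if $c$ is generic.

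\subsection{The chain complex}

Set
$$K_j(M) = \bigoplus_{I \text{ independent}, \, |I| = r-j} Z(M/I),$$
and write $(I,z)$ for the element $z$ of the summand indexed by $I$. The $\partial_e$ anticommute. Hence, if $z \in Z(M/I)$ and $I \cup e$ is independent, then $\partial_e z \in Z(M/(I \cup e))$, and the formula
$$b(I,z) = \sum_e (I \cup e, \partial_e z)$$
makes $K_\bullet(M)$ a chain complex. Note that $b$ is injective on $K_r(M)$ if $r \geq 1$.

Let $\nu(A) = |A| - \rk(A)$ and $w(s) = (-t)^{r-s}(1+t)^s$. The corank--nullity expansion of the Tutte polynomial reads
\begin{equation}\label{eq:expansion}
h_M(q,t) = \sum_{A \subseteq E} w(\rk(A))\, q^{n-r-\nu(A)} (1-q)^{\nu(A)}.
\end{equation}

\begin{lemma}\label{lem:dimK}
We have $\sum_j \dim K_j(M)\, t^j = h_M(1,t)$.
\end{lemma}

\begin{proof}
The reduced homology of an independence complex is concentrated in the top dimension \cite{Bjo}. So $\dim Z(M/I) = \sum_{J \supseteq I} (-1)^{r-|J|}$, where $J$ runs over independent sets. Multiply by $t^{r-|I|}$ and sum over $I$. The result is $\sum_J w(|J|)$, which is \eqref{eq:expansion} at $q=1$.
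\end{proof}

Choose a point $p_J \in X_J$ for each independent set $J$. For $(I,z) \in K_j(M)$, the scalar $z(e_1, \dotsc, e_j) = \partial_{e_j} \dotsb \partial_{e_1} z$ is alternating in $e_1, \dotsc, e_j$. Define a linear combination of affine simplices in $X_I$ by
$$\gamma(I,z) = \sum_{(e_1, \dotsc, e_j)} z(e_1, \dotsc, e_j)\, [p_I, p_{I \cup e_1}, \dotsc, p_{I \cup \{e_1, \dotsc, e_j\}}],$$
where the sum is over the ordered bases of $M/I$. The \emph{period} of a polynomial $j$-form $\omega$ on $\kappa \in K_j(M)$ is $\langle \omega, \kappa \rangle_c = \int_{\gamma(\kappa)} \omega$.

\begin{lemma}\label{lem:periods}
Periods have the following properties.
\begin{enumerate}
\item We have $\langle d\eta, \kappa \rangle_c = \langle \eta, b\kappa \rangle_c$.
\item They do not depend on the choice of the points $p_J$.
\item If the coefficients of the $j$-form $\omega$ are homogeneous of degree $i$, then $\langle \omega, \kappa \rangle_c$ is a homogeneous polynomial in $c$ of degree $i+j$.
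\end{enumerate}
\end{lemma}

\begin{proof}
Consider the boundary of $\gamma(I,z)$, for $j \geq 1$. The faces which omit the vertex $p_I$ add up to $\gamma(b(I,z))$. For $0 < k < j$, the faces which omit $p_{I \cup \{e_1, \dotsc, e_k\}}$ cancel in pairs under the exchange of $e_k$ and $e_{k+1}$. The faces which omit the last vertex cancel because $\partial z = 0$ gives $\sum_e z(e_1, \dotsc, e_{j-1}, e) = 0$. Now (1) follows from Stokes' theorem.

We prove (2) by induction on $j$. If $j=0$, then $X_I$ is a point and there is no choice. If $j \geq 1$, then the pullback of $\omega$ to $X_I$ is a top-dimensional polynomial form, so it equals the pullback of $d\eta$ for some $\eta \in \Psi_{L^*}$. By (1), the period of $\omega$ on $(I,z)$ equals the period of $\eta$ on $b(I,z)$.

For (3), choose each $p_J$ to be a linear function of $c$. If $y_k = p_k - p_{k-1}$, then
\begin{equation}\label{eq:simplex}
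\int_{[p_0, \dotsc, p_j]} \omega = \int_{1 \geq s_1 \geq \dotsb \geq s_j \geq 0} \omega_{p_0 + \sum s_k y_k}(y_1, \dotsc, y_j)\, ds_1 \dotsb ds_j,
\end{equation}
and the integrand is a homogeneous polynomial in $c$ of degree $i+j$.
\end{proof}

\subsection{Real arrangements}

For any real $c$, integration $\Psi_{L^*} \to C^\bullet(\Delta_c)$ is surjective. Indeed, continuous forms can have arbitrary integrals over the faces of a given dimension, and they can be approximated on $\Delta_c$ by polynomial forms.

\begin{lemma}\label{lem:real}
Suppose that the arrangement is real and $c$ is generic. There is a basis $\{\kappa_\sigma\}$ of $K_j(M)$, indexed by the $j$-dimensional faces $\sigma$ of $\Delta_c$ with chosen orientations, such that $\langle \omega, \kappa_\sigma \rangle_c = \int_\sigma \omega$ for all $\omega$.
\end{lemma}

\begin{proof}
The face $\sigma$ is a simple polytope which spans a unique $X_I$, and each face of $\sigma$ spans a unique $X_J$ with $J \supseteq I$. Choose $p_J$ to be the barycenter of that face. The maximal simplices of the barycentric subdivision of $\sigma$ are the simplices $[p_I, p_{I \cup e_1}, \dotsc, p_{I \cup \{e_1, \dotsc, e_j\}}]$ for which $X_{I \cup \{e_1, \dotsc, e_j\}}$ is a vertex of $\sigma$. Let $z(e_1, \dotsc, e_j) = \pm 1$ compare the orientation of this simplex with that of $\sigma$, and set $z(e_1, \dotsc, e_j) = 0$ for all other sequences.

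Two simplices which differ in one vertex receive opposite signs. So $z$ is alternating, and, since each edge of $\sigma$ has two endpoints, $\partial z = 0$. Set $\kappa_\sigma = (I,z)$. Then $\gamma(\kappa_\sigma)$ is a subdivision of $\sigma$, which gives the formula for the periods.

The $\kappa_\sigma$ are linearly independent because integration is surjective. By \cite{Zas}, the number of bounded chambers in $X_I$ is $\sum_{J \supseteq I} (-1)^{r-|J|} = \dim Z(M/I)$, so they are a basis.
\end{proof}

\subsection{Vanishing along circuits}

As $c$ approaches the hyperplane $\delta_C = 0$, a simplex of dimension $\rk(C)$ collapses. We now measure how fast the periods degenerate. Fix $j$ and a basis $\kappa_1, \dotsc, \kappa_N$ of $K_j(M)$. For polynomial $j$-forms $\omega_1, \dotsc, \omega_N$, define a polynomial in $c$ by
$$P(\omega_1, \dotsc, \omega_N) = \det \big(\langle \omega_s, \kappa_{s'} \rangle_c\big)_{s,s'}.$$

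\begin{proposition}\label{prop:divisible}
For arbitrary polynomial $j$-forms $\omega_1, \dotsc, \omega_N$, the polynomial $P(\omega_1, \dotsc, \omega_N)$ is divisible by $\prod_C \delta_C^{m_j(C)}$.
\end{proposition}

\begin{proof}
The linear forms $\delta_C$ have distinct supports, so it is enough to treat one circuit $C$. Let $m = \rk(C)$; we may assume $m \geq 1$. The union of a basis of $M|C$ and a basis of $M/C$ is a basis of $M$. So there is an injective map of chain complexes
$$K_\bullet(M|C) \otimes K_\bullet(M/C) \to K_\bullet(M), \qquad (I_1, z_1) \otimes (I_2, z_2) \mapsto (I_1 \cup I_2, z_1 \wedge z_2),$$
which we regard as an inclusion.

We first claim that all periods on $K_a(M|C) \otimes K_\bullet(M/C)$ are divisible by $\delta_C^a$. The corresponding simplices only involve points $p_{J_1 \cup J_2}$ with $J_1$ independent in $M|C$ and $J_2$ independent in $M/C$. Extend each $J_1$ to a basis $B(J_1)$ of $M|C$ and each $J_2$ to a basis $B'(J_2)$ of $M/C$. By Lemma~\ref{lem:periods}(2), we may take $p_{J_1 \cup J_2}$ to be the point $X_{B(J_1) \cup B'(J_2)}$, which is a linear function of $c$. If $\delta_C(c) = 0$, then $X_{B(J_1)} = \bigcap_{e \in C} H_e$, so this point does not depend on $J_1$. In each simplex, $a$ of the steps add an element of $C$. Therefore $a$ of the vectors $y_k$ in \eqref{eq:simplex} are divisible by $\delta_C$, which proves the claim.

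Boundaries vanish to one higher order. If $\kappa \in K_{a+1}(M|C)$ and $\kappa' \in K_{j-a}(M/C)$, then Lemma~\ref{lem:periods}(1) gives
$$\langle \omega, b\kappa \otimes \kappa' \rangle_c = \langle d\omega, \kappa \otimes \kappa' \rangle_c \pm \langle \omega, \kappa \otimes b\kappa' \rangle_c,$$
and both terms on the right are divisible by $\delta_C^{a+1}$ by the claim.

The space $K_a(M|C)$ has a basis consisting of the $(C \setminus A, \partial \bu_A)$, for $A \subseteq C$ of size $a+1$. Up to sign, $b$ acts on this basis as the simplicial boundary map. So $K_\bullet(M|C)$ is the chain complex of an $m$-simplex. It has dimension $\binom{m+1}{a+1}$ in degree $a$, and the boundaries form a subspace of dimension $\binom{m}{a+1}$.

Choose a basis of each $K_a(M|C)$ which contains a basis of the boundaries, tensor with bases of the $K_{j-a}(M/C)$, and extend to a basis of $K_j(M)$. Changing the basis multiplies $P$ by a nonzero constant. Factoring powers of $\delta_C$ out of the columns shows that $P$ vanishes along $\delta_C = 0$ to order at least
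$$\sum_a \Big( a\binom{m+1}{a+1} + \binom{m}{a+1} \Big) \dim K_{j-a}(M/C) = \sum_a m \binom{m}{a} \dim K_{j-a}(M/C).$$
By Lemma~\ref{lem:dimK}, this is $m_j(C)$.
\end{proof}

\section{Superspace power ideals}

We now study the algebraic side. We first prove Theorem~\ref{thm:basis}. We then prove Theorem~\ref{thm:generators}, which is not used in Section~\ref{sec:interpolation}.

\subsection{The central case}

Write $\cC_L^j$ for the $j$-forms in $\cC_L$. The operator $D_v$ commutes with $d$ and with every contraction, and $D_v = d\iota_v + \iota_v d$. So
$$D_v^{\rho(v)-1} \iota_v\, d\omega = D_v^{\rho(v)} \omega - d\big(D_v^{\rho(v)-1} \iota_v \omega\big).$$
It follows that $\cC_L$ is closed under $d$ and under contraction with vectors in $L$.

The next lemma is the easy half of the deletion-contraction argument of \cite{AP, HR, RTW, CL}. Let $L \setminus e$ denote the arrangement obtained by omitting $x_e$, and let $L/e$ denote the restriction of the other forms to $\ker x_e$.

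\begin{lemma}\label{lem:upper}
We have $\Hilb(\cC_L) \leq h_M$ coefficientwise.
\end{lemma}

\begin{proof}
Suppose that every element is a loop or a coloop. Then $L$ has a basis of vectors with $\rho(v) = 1$, so $\cC_L$ consists of the constant functions, and $h_M = 1$.

Otherwise, let $e$ be neither a loop nor a coloop, and choose $u \in L$ with $x_e(u) = 1$. For $\omega \in \cC_L$, the pullbacks of $\omega$ and $\iota_u \omega$ to $\ker x_e$ lie in $\cC_{L/e}$, since $\rho$ is unchanged on $\ker x_e$. Both pullbacks vanish exactly when $\omega = x_e \eta$ for some polynomial form $\eta$.

In that case $\eta \in \cC_{L \setminus e}$. Indeed, the conditions in \eqref{eq:defC} bound the degrees of $\omega$ and $\iota_v \omega$ in the direction $v$. If $x_e(v) \neq 0$, then dividing by $x_e$ lowers these degrees by $1$, and deleting $e$ lowers $\rho(v)$ by $1$. If $x_e(v) = 0$, then none of these numbers change. By induction on $n$,
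\begin{align*}
\Hilb(\cC_L) &\leq q \Hilb(\cC_{L \setminus e}) + (1+t) \Hilb(\cC_{L/e}) \\
&\leq q\, h_{M \setminus e} + (1+t)\, h_{M/e} = h_M. \qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:member}
For any $c$, any independent set $I$, and any $z \in Z(M/I)$, we have $\omega_{I,z} \in \cC_L$.
\end{lemma}

\begin{proof}
Let $v \neq 0$, let $S = \{e : x_e(v) \neq 0\}$, and let $\rho = |S|$. Every basis $I \cup J$ of $M$ meets $S$, and $\prod_{e \notin I \cup J} \ell_e$ has degree at most $\rho - |(I \cup J) \cap S|$ in the direction $v$. Hence $D_v^\rho \omega_{I,z} = 0$.

The term indexed by $J$ can contribute to $D_v^{\rho-1} \iota_v \omega_{I,z}$ only if $(I \cup J) \cap S$ is a single element, and this element lies in $J$. So we may assume that $I \cap S = \emptyset$. For $e \in S$ and $G$ disjoint from $S$, let $z_{e,G}$ be the coefficient of $\bu_e \wedge \bu_G$ in $z$. Then
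$$D_v^{\rho-1} \iota_v \omega_{I,z} = (\rho-1)! \prod_{s \in S} x_s(v) \sum_G \Big(\sum_{e \in S} z_{e,G}\Big) \Big(\prod_{f \notin I \cup G \cup S} \ell_f\Big) dx_G.$$
Since every basis of $M/I$ meets $S$, the sum $\sum_{e \in S} z_{e,G}$ is the coefficient of $\bu_G$ in $\partial z$, which is $0$.
\end{proof}

\begin{lemma}\label{lem:block}
If $I$ and $I'$ are distinct independent sets of the same size, then the pullback of $\omega_{I,z}$ to $X_{I'}$ is zero. The pullback of $\omega_{I,z}$ to $X_I$ is the form $\omega_{\emptyset, z}$ of the arrangement induced on $X_I$.
\end{lemma}

\begin{proof}
Choose $e \in I' \setminus I$. Each term of $\omega_{I,z}$ has $\ell_e$ or $dx_e$ as a factor, and both pull back to zero on $X_{I'}$. The second statement holds by definition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
By Lemma~\ref{lem:member}, the assignment $(I,z) \mapsto \omega_{I,z}$ defines a linear map $K_j(M) \to \cC_L^j$. We show that it is injective. By Lemma~\ref{lem:block}, it suffices to recover $z$ from the pullback of $\omega_{I,z}$ to $X_I$. At the point $X_{I \cup J}$, every term vanishes except the one indexed by $J$. Because $c$ is generic, no $\ell_e$ with $e \notin I \cup J$ vanishes at this point, and $dx_J$ is nonzero on $X_I$. So the value at this point determines $z_J$.

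By Lemma~\ref{lem:dimK}, it follows that $\dim \cC_L \geq h_M(1,1)$. Hence equality holds in Lemma~\ref{lem:upper}, and each map $K_j(M) \to \cC_L^j$ is bijective.
\end{proof}

\subsection{Arbitrary line bundles}

Recall that $W_L$ is obtained from $\mathbb{P}(L \oplus \C)$ by blowing up the strict transforms of the subspaces $\mathbb{P}L_F$ at infinity, in increasing order of dimension. Fix a proper flat $F$. Choose linear coordinates $y_1, \dotsc, y_m, \xi_1, \dotsc, \xi_{r-m}$ on $L$ such that $L_F$ is cut out by the $\xi_l$. The \emph{$F$-weight} of a form is its total degree in $y_1, \dotsc, y_m, dy_1, \dotsc, dy_m$.

\begin{proof}[Proof of Theorem~\ref{thm:generators}]
The generators of $\mathfrak{m}_F$ act on $\Psi_{L^*}$ by differentiating with respect to the $y_i$ and the $dy_i$. So a form is annihilated by $\mathfrak{m}_F^{a_F+1}$ if and only if its $F$-weight is at most $a_F$.

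Since $W_L$ is smooth, a polynomial form on $L$ is a section of $\mathcal{O}(\sum a_F D_F) \otimes \wedge^j \Omega_L$ if and only if it is regular as such a section at the generic point of each $D_F$. Near that point, $W_L$ agrees with the blow-up of $\mathbb{P}(L \oplus \C)$ along $\mathbb{P}L_F$. So it has coordinates
$$\epsilon = 1/y_1, \qquad u_i = y_i/y_1 \quad (2 \le i \le m), \qquad \xi_1, \dotsc, \xi_{r-m},$$
in which $D_F$ is defined by $\epsilon = 0$. A frame for $\Omega_L$ is given by $d\epsilon/\epsilon$, the $du_i$, and the $d\xi_l$. We have $\epsilon\, dy_1 = -d\epsilon/\epsilon$ and $\epsilon\, dy_i = du_i - u_i\, d\epsilon/\epsilon$, so the $\epsilon\, dy_i$ and the $d\xi_l$ are a frame as well.

Thus $\sum f_{A,B}\, dy_A \wedge d\xi_B$ is regular at the generic point of $D_F$ if and only if each $\epsilon^{a_F - |A|} f_{A,B}$ is. The order of the pole of a polynomial along $D_F$ is its degree in the $y_i$. So this condition also says that the $F$-weight is at most $a_F$.
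\end{proof}

Following \cite[Section 5.1]{CL}, let $\cB_{L,k}$ be the space in Theorem~\ref{thm:generators} for $a_F = n - |F| + k$.

\begin{corollary}\label{cor:span}
For $k \geq 0$, the space $\cB_{L,k}$ is spanned by the forms $f \cdot (\prod_{e \in A} x_e)\, dx_J$, where $A$ and $J$ are disjoint subsets of $E$ and $f$ is a polynomial of degree at most $k$.
\end{corollary}

\begin{proof}
Let $\mathcal{S}_L$ be the span of these forms. Both $x_e$ and $dx_e$ have $F$-weight at most $0$ if $e \in F$, and at most $1$ otherwise. So $\mathcal{S}_L \subseteq \cB_{L,k}$. Equality holds for Boolean arrangements by \cite[Section 5.1]{CL}, and loops change neither space.

Let $e$ be neither a loop nor a coloop, and let $x_e(u) = 1$. By \cite[Proposition 5.2]{CL}, pulling back $\omega$ and $\iota_u \omega$ to $\ker x_e$ defines a map $\cB_{L,k} \to \cB_{L/e,k} \oplus \cB_{L/e,k}$ with kernel $x_e \cB_{L \setminus e,k}$. By induction on $n$, this kernel lies in $\mathcal{S}_L$. Also by induction, each $\bar\eta \in \cB_{L/e,k}$ is the pullback of some $\eta \in \mathcal{S}_{L \setminus e}$. The elements $dx_e \wedge \eta$ and $\eta$ of $\mathcal{S}_L$ map to $(0, \bar\eta)$ and to a pair with first entry $\bar\eta$. So the map is surjective on $\mathcal{S}_L$, and $\mathcal{S}_L = \cB_{L,k}$.
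\end{proof}

\section{Interpolation of differential forms}\label{sec:interpolation}

In this section we prove Theorems~\ref{thm:det}, \ref{thm:derham}, and~\ref{thm:tutte}, in that order. We begin with generic $c$.

\begin{proposition}\label{prop:perfect}
If $c \in \C^E$ is generic, then the period pairing between $\cC_L^j$ and $K_j(M)$ is perfect.
\end{proposition}

\begin{proof}
We induct on $j$, treating all arrangements at once. Use the basis of Theorem~\ref{thm:basis}. The chain $\gamma(I,z)$ lies in $X_I$, so by Lemma~\ref{lem:block} the matrix of periods is block diagonal. The block indexed by $I$ is the matrix of periods of top-dimensional forms for the arrangement induced on $X_I$. We may therefore assume that $j = r$.

If $r = 0$, then we are evaluating a nonzero constant at a point. If $r \geq 1$, then $\cC_L^{r-1} \to K_{r-1}(M)^*$ is surjective by induction. The map $b^* \colon K_{r-1}(M)^* \to K_r(M)^*$ is surjective because $b$ is injective on $K_r(M)$. By Lemma~\ref{lem:periods}(1), the subspace $d\cC_L^{r-1}$ of $\cC_L^r$ surjects onto $K_r(M)^*$. The result follows, as $\dim \cC_L^r = \dim K_r(M)$.
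\end{proof}

\subsection{The period determinant}

The following identity will show that, for a basis of $\cC_L^j$, the factors found in Proposition~\ref{prop:divisible} account for the entire degree of the determinant.

\begin{lemma}\label{lem:degree}
We have
$$\Big(q \frac{\partial}{\partial q} + t \frac{\partial}{\partial t}\Big) h_M \Big|_{q=1} = \sum_C \sum_j m_j(C)\, t^j.$$
\end{lemma}

\begin{proof}
Apply the operator to \eqref{eq:expansion}. Sets of nullity at least $2$ contribute $0$, and a set $A$ of nullity $1$ contributes $-w(\rk(A))$. Since $\frac{t}{1+t} w(s) = -w(s-1)$, an independent set $I$ contributes
$$(n - |I|)\, w(|I|) - |I|\, w(|I|-1).$$
The sum $\sum_I (n-|I|) w(|I|)$ can be written as a sum of $w(|I|)$ over the pairs $(I,e)$ with $e \notin I$. The pairs with $I \cup e$ independent give $\sum_I |I|\, w(|I|-1)$, which cancels the second term above. Each set $A$ of nullity $1$ contains a unique circuit $C_A$, and it arises as $I \cup e$ in $|C_A|$ ways. As $|C_A| - 1 = \rk(C_A)$, the total is
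$$\sum_{\nu(A) = 1} \rk(C_A)\, w(\rk(A)).$$
The sets $A$ with $C_A = C$ are the sets $C \cup J$ with $J$ independent in $M/C$. By \eqref{eq:expansion} for $M/C$, they contribute $\rk(C) (1+t)^{\rk(C)} h_{M/C}(1,t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Choose a basis $\omega_1, \dotsc, \omega_N$ of $\cC_L^j$ such that the coefficients of $\omega_s$ are homogeneous of degree $i_s$. The polynomial $P(\omega_1, \dotsc, \omega_N)$ is nonzero by Proposition~\ref{prop:perfect}, and it is homogeneous of degree $\sum_s (i_s + j)$ by Lemma~\ref{lem:periods}(3). Because $\Hilb(\cC_L) = h_M$, Lemma~\ref{lem:degree} says that this degree is $\sum_C m_j(C)$. So Proposition~\ref{prop:divisible} implies that $P(\omega_1, \dotsc, \omega_N)$ is a nonzero constant times $\prod_C \delta_C^{m_j(C)}$.

Let $\omega$ be any polynomial $j$-form. For generic $c$, let $\Pi_c \omega$ be the unique element of $\cC_L^j$ with the same periods as $\omega$. By Cramer's rule,
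\begin{equation}\label{eq:cramer}
\Pi_c \omega = \sum_{s=1}^N \frac{P(\omega_1, \dotsc, \omega_{s-1}, \omega, \omega_{s+1}, \dotsc, \omega_N)}{P(\omega_1, \dotsc, \omega_N)}\, \omega_s.
\end{equation}
Proposition~\ref{prop:divisible} applies to the numerators, so each fraction is a polynomial in $c$. We use \eqref{eq:cramer} to define $\Pi_c$ for all $c$. If the coefficients of $\omega$ are homogeneous of degree $i$, then the $s$th fraction is a homogeneous polynomial of degree $i - i_s$, and so it vanishes when $i_s > i$. Hence $\Pi_c$ does not increase degree.

For generic $c$, the map $\Pi_c$ preserves periods and is the identity on $\cC_L$. The forms $d\Pi_c \omega$ and $\Pi_c d\omega$ both lie in $\cC_L$, and they have the same periods by Lemma~\ref{lem:periods}(1), so they are equal. These identities are polynomial in $c$, so they hold for all $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:derham}]
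Integration is a map of complexes by Stokes' theorem. We claim that
\begin{equation}\label{eq:same}
\int_\sigma \Pi_c \omega = \int_\sigma \omega
\end{equation}
for every real $c$, every $j$-dimensional face $\sigma$ of $\Delta_c$, and every polynomial $j$-form $\omega$. For generic $c$ this follows from Lemma~\ref{lem:real} and Theorem~\ref{thm:det}.

For arbitrary $c$, choose an independent set $I$ such that $\sigma$ spans $X_I$. Then $\sigma$ is cut out of the real points of $X_I$ by inequalities $\pm \ell_e \geq 0$, one for each $e$ outside the closure of $I$. For generic real $c'$ close to $c$, the same equations and inequalities, with $c'$ in place of $c$, define a bounded $j$-dimensional face $\sigma'$. The face $\sigma'$ converges to $\sigma$ as $c' \to c$. Since $\Pi_c \omega$ is continuous in $c$, we obtain \eqref{eq:same} in the limit.

As $\Pi_c$ does not increase degree, \eqref{eq:same} proves the last assertion of the theorem. It also shows that $\cC_L$ has the same image as $\Psi_{L^*}$, which is all of $C^\bullet(\Delta_c)$.

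If $c$ is generic, then integration is injective on $\cC_L$ by Proposition~\ref{prop:perfect} and Lemma~\ref{lem:real}. Suppose instead that $\delta_C(c) = 0$. Since $M$ has no loops, $M|C$ has at least two bases, and adding a fixed basis of $M/C$ to them gives two bases of $M$ which define the same vertex. Every vertex is defined by a basis, and $\dim \cC_L^0$ is the number of bases. So $\dim C^0(\Delta_c) < \dim \cC_L^0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tutte}]
By Theorem~\ref{thm:derham}, integration maps the elements of $\cC_L^j$ of degree at most $i$ isomorphically onto $F_i C^j(\Delta_c)$. Now apply Theorem~\ref{thm:basis}.
\end{proof}

\subsection{Applications}

The \emph{leading term} of a form is its homogeneous component of largest degree.

\begin{corollary}\label{cor:DM}
For generic $c \in \C^E$, let $\mathcal{N}_L$ be the span of the leading terms of the forms whose periods all vanish. Then $\mathcal{N}_L$ does not depend on $c$, and $\Psi_{L^*} = \cC_L \oplus \mathcal{N}_L$ as bigraded complexes.
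\end{corollary}

\begin{proof}
By \eqref{eq:cramer}, $\Pi_0$ preserves the bigrading, and $\Pi_c - \Pi_0$ strictly lowers degree. The periods of $\omega$ vanish exactly when $\Pi_c \omega = 0$, and then the leading term of $\omega$ lies in $\ker \Pi_0$. Conversely, a nonzero homogeneous $\omega \in \ker \Pi_0$ is the leading term of $\omega - \Pi_c \omega$. So $\mathcal{N}_L = \ker \Pi_0$, and $\Pi_0$ is a projection onto $\cC_L$ which commutes with $d$.
\end{proof}

The orthogonal complement of $\mathcal{N}_L$ in $\Psi_L$ is therefore a canonical subspace which maps isomorphically onto $\mathcal{Z}_{L,-1}$. In anticommutative degree $0$, it is the Dahmen--Micchelli space \cite{DR, HR}.

\begin{corollary}\label{cor:moments}
Consider any essential arrangement of $n \geq 1$ affine hyperplanes in $\mathbb{R}^r$. A linear combination of its bounded $j$-dimensional faces is determined by the integrals over it of the $j$-forms of degree at most $n-r$. A linear combination of its bounded chambers is determined by its moments of order at most $n-r-1$.
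\end{corollary}

\begin{proof}
By Theorem~\ref{thm:derham}, a chain is determined by the integrals of the elements of $\cC_L$. The polynomial $h_M$ has degree at most $n-r$ in $q$. The coefficient of $t^r$ is $q^{n-r} T_M(0, q^{-1})$, which has degree at most $n-r-1$ because $T_M(0,0) = 0$.
\end{proof}

\begin{example}
Suppose that $M$ is uniform and $n > r$. Elements of $\cC_L$ have degree at most $n-r$, and $\cC_L$ is closed under contraction with the Euler vector field \cite[Section 4]{CL}. So $\cC_L^j$ is contained in the space $\mathcal{P}^-_{n-r}\Lambda^j$ of finite element exterior calculus \cite{AFW}. Both spaces have dimension $\binom{n}{r-j}\binom{n-r+j-1}{j}$, so they are equal. Theorem~\ref{thm:derham} then says that an element of $\mathcal{P}^-_{n-r}\Lambda^j$ is uniquely specified by arbitrarily prescribed integrals over the bounded $j$-dimensional faces of any $n$ hyperplanes in general position. The case $j = 0$ is the theorem of Chung and Yao, and the case $n = r+1$ is that of Whitney.
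\end{example}

\begin{example}
The lines $x = 0$, $x = 1$, $y = 0$, and $x + y = 2$ have five vertices, six bounded edges, and two bounded chambers. Here
$$h_M = (1 + 2q + 2q^2) + (2 + 3q + q^2)\, t + (1+q)\, t^2.$$
By Theorem~\ref{thm:tutte}, the integrals of a $1$-form of degree at most $1$ over the six edges satisfy exactly one linear relation, while those of a $1$-form of degree at most $2$ satisfy none. The space $\cC_L^2$ is spanned by $dx \wedge dy$ and $x\, dx \wedge dy$. For $2$-forms, Theorem~\ref{thm:derham} reflects the fact that the centroids of the two chambers have different $x$-coordinates.
\end{example}

\end{document}
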